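\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{defi}[theo]{\bf Definition}
\newtheorem{example}[theo]{\bf Example}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\s}{\vspace{0.2cm}}

\begin{document}

\title[Uniformization, Boundary Germs and Arithmeticity]{Uniformizing Domains, Boundary Germs\\ and Arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Poincar\'e and Alexander, a local symmetry of the boundary of the ball in $\comp^n$, $n\ge 2$, is an automorphism of the ball. We prove a theorem of this kind for the bounded domains with discrete automorphism group that cover a compact manifold, for the Teichm\"uller spaces of closed surfaces of genus at least three, and for Bers--Griffiths domains. No regularity of the boundary is assumed.

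Each of these domains is therefore determined by its germ at any point of its Shilov boundary, and so is the arithmeticity of the varieties in question. For a family of Riemann surfaces we also describe the local isomorphisms at the boundary points lying over the open unit disk. They extend to whole fibers, but they do not detect arithmeticity.
\end{abstract}
\maketitle

\section{Introduction and Statement of the main Results}

Let $V\to C$ be a non-isotrivial family of Riemann surfaces whose base and fibers are of finite hyperbolic type. By the work of Bers \cite{Bers} and Griffiths \cite{Griffiths}, the universal cover of $V$ is a bounded domain $\B\subset\comp^2$ swept out by a holomorphic motion of the unit disk $\Delta$. Gonz\'alez-Diez and Reyes-Carocca \cite{GR1,GR2} showed that the biholomorphism class of $\B$ decides whether the family is {\it arithmetic}, that is, definable over a number field.

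In this paper we show that the same information is carried by an arbitrarily small neighborhood of one suitable boundary point. Our main result is that local isomorphisms at such a point are restrictions of global ones. We prove this for domains of any dimension with discrete automorphism group and compact quotient, and for Teichm\"uller spaces (Theorem \ref{ext}), as well as for the domains $\B$ (Theorems \ref{bg} and \ref{lateral}). Local criteria for arithmeticity follow (Theorem \ref{arith}).

Nothing of the sort happens for the disk, whose boundary germs have an infinite dimensional group of automorphisms.

\subsection{Boundary germs of uniformizing domains}

\begin{defi}
A {\it uniformizing domain} is a bounded domain $\Omega\subset\comp^n$ with a group $\Gamma<\Aut(\Omega)$, acting freely and properly discontinuously, such that $X=\Omega/\Gamma$ is quasiprojective. It is of {\it discrete type} if $\Aut(\Omega)$ is discrete and the Kobayashi distance of $\Omega$ is complete.
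\end{defi}

If $X$ is compact then projectivity and completeness are automatic. If in addition $\Omega$ is simply connected then, by Nadel and Frankel \cite{Nadel,Frankel2}, $\Aut(\Omega)$ is discrete unless $\Omega$ has a bounded symmetric domain as a factor.

A point $\xi\in\overline\Omega$ is a {\it Shilov point} if for every open neighborhood $U$ of $\xi$ there is a polynomial $p$ with
\begin{equation}\label{shilov}
\sup_{\overline\Omega\setminus U}|p|<\max_{\overline\Omega}|p|.
\end{equation}
Such points lie in $\partial\Omega$ and always exist. For instance, a point of $\overline\Omega$ at maximal distance from a given point of $\comp^n$ is one.

\begin{defi}
Let $\xi\in\partial\Omega$ and $\xi'\in\partial\Omega'$. An {\it isomorphism of germs} $f:(\Omega,\xi)\to(\Omega',\xi')$ is a biholomorphism $f:U\cap\Omega\to U'\cap\Omega'$, where $U$ and $U'$ are open neighborhoods of $\xi$ and $\xi'$, such that $f(x)\to\xi'$ as $x\to\xi$. We say that $f$ is {\it global} if it agrees with a biholomorphism $\Omega\to\Omega'$ on some connected component of $U\cap\Omega$.
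\end{defi}

We do not require $f$ to extend continuously to any boundary point other than $\xi$.

\begin{theo}\label{iso}
Let $\Omega$ be a uniformizing domain of discrete type, $\xi$ a Shilov point of $\Omega$, and $\Omega'$ any uniformizing domain. If there is an isomorphism of germs $f:(\Omega,\xi)\to(\Omega',\xi')$, then $\Omega$ and $\Omega'$ are biholomorphic.
\end{theo}

\begin{theo}\label{ext}
In the situation of Theorem \ref{iso}, suppose that $X$ is compact or, more generally, has a projective compactification whose boundary has codimension at least two. Then $f$ is global.
\end{theo}

Taking for $f$ the identity, we obtain a unique continuation principle for the boundary.

\begin{coro}\label{unique}
Let $\Omega$ be as in Theorem \ref{ext}. A uniformizing domain that coincides with $\Omega$ in a neighborhood of a Shilov point of $\Omega$ is equal to $\Omega$.
\end{coro}

For $g\ge3$ the Satake compactification of the level three moduli space of curves has boundary of codimension two. Hence Royden's theorems \cite{Royden} on the automorphisms and the Kobayashi metric of the Teichm\"uller space $T_g$ give the following.

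\begin{coro}
Let $g\ge 3$ and let $\Omega,\Omega'$ be bounded domains biholomorphic to $T_g$. An isomorphism of germs $(\Omega,\xi)\to(\Omega',\xi')$ at a Shilov point $\xi$ is induced, on a component of its domain, by a mapping class.
\end{coro}

The model for Theorem \ref{ext} is the theorem of Poincar\'e and Alexander \cite{Alexander}, which Rudin \cite{Rudin} freed from smoothness assumptions on the map. Pinchuk \cite{Pinchuk} treated real analytic strictly pseudoconvex boundaries, and Tumanov and Khenkin \cite{TK} the classical domains. Those results depend on the regularity of the boundary; here its role is played by the group.

For compact quotients, Theorem \ref{iso} is an application of the scaling method of Wong \cite{Wong} and Frankel \cite{Frankel1}, and we claim no novelty in that case. In general one must also prevent the scaling from escaping to infinity in $\Omega'/\Gamma'$. Scaling has been applied to Teichm\"uller spaces in \cite{GS,PW}. The use of boundary values along the universal cover of an algebraic curve is borrowed from the rigidity theorem of Imayoshi and Shiga \cite{IS}.

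\subsection{Germs of holomorphic motions}

We write the {\it Bers--Griffiths domain} of $V\to C$ as
$$\B=\{(t,z):t\in\Delta,\ z\in D_t\},$$
where the quasidisks $D_t$ are normalized as in Section \ref{prelim}. It is a uniformizing domain of discrete type. Since $V$ may be affine, Theorem \ref{ext} does not apply in general, but its conclusion persists.

\begin{theo}\label{bg}
Let $\xi$ be a Shilov point of a Bers--Griffiths domain $\B$ and let $\Omega'$ be any uniformizing domain. Then every isomorphism of germs $(\B,\xi)\to(\Omega',\xi')$ is global.
\end{theo}

In particular, Corollary \ref{unique} holds for $\B$. The boundary points $(t,z)$ with $t\in\Delta$ and $z\in\partial D_t$ will be called {\it lateral}. The part of $\B$ lying over a simply connected domain $B\subset\Delta$ is the {\it tube} over $B$.

\begin{theo}\label{lateral}
Let $f:(\B,\xi)\to(\B',\xi')$ be an isomorphism between the germs of two Bers--Griffiths domains at lateral points. Then, near $\xi$, $f$ is the restriction of a fiber preserving biholomorphism between two tubes. The Riemann surfaces of the two families that correspond to each other under it have a common finite unramified cover.
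\end{theo}

\subsection{Arithmeticity}

\begin{theo}\label{arith}
\begin{enumerate}
\item[(a)] Let $X=\Omega/\Gamma$ and $X'=\Omega'/\Gamma'$ be compact quotients of uniformizing domains, with $\Aut(\Omega)$ discrete. Suppose that the germ of $\Omega$ at some Shilov point is isomorphic to a germ of $\Omega'$. Then $X$ and $X'$ can be defined over the same algebraically closed subfields of $\comp$.
\item[(b)] A non-singular minimal projective surface of general type is arithmetic if and only if it has a Zariski open subset whose universal cover is a bounded domain with a germ isomorphic to the germ, at a Shilov point, of a Bers--Griffiths domain of arithmetic type in the sense of \cite{GR2}.
\end{enumerate}
\end{theo}

Lateral germs do not detect arithmeticity (Example \ref{example}).

\begin{rema}
Theorem \ref{arith} localizes the criterion of \cite{GR2}, but it falls short of a two-dimensional Belyi theorem. We do not settle whether the single domain $T_{0,5}$ uniformizes a Zariski open subset of every arithmetic surface (see \cite{Braungardt}), nor whether every surface is dominated by a Kodaira fibration (see \cite{BB}). We also do not know whether the hypothesis on $X$ in Theorem \ref{ext} can be dropped.
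\end{rema}

Section \ref{prelim} collects the classical facts that we use. Theorem \ref{iso} is proved in Section \ref{scaling} and Theorem \ref{ext} in Section \ref{sext}. Section \ref{sbg} deals with Theorems \ref{bg} and \ref{lateral}, and Section \ref{sarith} with Theorem \ref{arith}.

\section{Invariant Metrics, Boundary Values and Teichm\"uller Theory}\label{prelim}

We denote by $d$ and $d'$ the Kobayashi distances of $\Omega$ and $\Omega'$, and by $N(x,R)$ and $N'(y,R)$ their open balls. The Kobayashi distance is the integrated form of the infinitesimal Kobayashi metric, and on a bounded domain it dominates a multiple of the Euclidean distance. This metric and the Kobayashi--Eisenman volume are decreased by holomorphic maps and are locally preserved by coverings. A quasiprojective manifold has finite volume, as one sees by covering the boundary of a normal crossings compactification with polydisks. We refer to \cite{Kobayashi} for these facts. Convergence of holomorphic maps will always be locally uniform.

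We shall use the local form of the theorems of Fatou and Privalov \cite[Chapter XIV]{Zygmund}.

\s
\noindent{\bf Theorem (Fatou, Privalov).} {\it Let $u$ be a bounded holomorphic function on an open set $O\subset\Delta$. Let $E\subset\mathbb S^1$ be a measurable set such that, for each $\zeta\in E$, $O$ contains the part near $\zeta$ of every Stolz angle at $\zeta$. Then $u$ has a non-tangential limit at almost every point of $E$. If the limit is zero on a set of positive measure, then $u$ vanishes on a component of $O$.}
\s

Let $K$ be a Fuchsian group uniformizing one fiber of $V\to C$. Let $\Phi:\Delta\to T(K)$, $\Phi(t)=[\mu_t]$, be the classifying map, which is holomorphic and non-constant. We choose the Beltrami coefficients $\mu_t$ continuously in $t$, with $\mu_0=0$. Let $w^{\mu_t}$ be the quasiconformal map with dilatation $\mu_t$ on $\Delta$ which is conformal outside $\overline\Delta$ and equals $z+O(1/z)$ at infinity. We put $D_t=w^{\mu_t}(\Delta)$. This normalization makes $\B$ bounded, and differs from that of \cite{GR2} by a M\"obius transformation in each fiber. The map
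$$P(t,z)=(t,w^{\mu_t}(z))$$
is a homeomorphism of $\Delta\times\overline\Delta$ onto the union of $\B$ and its lateral boundary, and $P(\cdot,s)$ is holomorphic for $s\in\mathbb S^1$. We need the following facts; see \cite{Bers2} and \cite[Sections 1--3]{GR2}.

\begin{enumerate}
\item[(i)] After a finite unramified base change, which does not alter $\B$, the surface $V$ is quasiprojective.
\item[(ii)] $K$ is the subgroup of the covering group $\Gamma$ that preserves each fiber, and $\kappa P(t,z)=P(t,\kappa z)$. Every $\gamma\in\Gamma$ permutes the fibers and acts on them through the extended modular group. Hence $\gamma P$ extends continuously to $\Delta\times\overline\Delta$, and for $s\in\mathbb S^1$ the map $\gamma P(\cdot,s)$ is holomorphic with values in the lateral boundary.
\item[(iii)] Through each point of $\B$ passes a holomorphic section of $\B\to\Delta$ (Slodkowski's Theorem).
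\item[(iv)] $\Aut(\B)$ acts properly discontinuously (Shabat's Theorem \cite{Shabat}).
\end{enumerate}

Moreover, $\B$ is a closed submanifold of the product of $\Delta$ and the Bers fiber space, which is itself a Teichm\"uller space \cite{Bers2}. Thus $\B$ and its tubes are complete for their Kobayashi distances, and $\B$ is of discrete type.

Let $\Sigma\subset\Delta$ be the complement of a $K$-invariant family of open horodisks with disjoint closures, one at each parabolic fixed point. Then $\Sigma/K$ is compact. Any path in $\Delta$ that tends to a non-parabolic point of $\mathbb S^1$ meets $\Sigma$ arbitrarily close to that point.

\begin{lemm}\label{connected}
Let $s\in\mathbb S^1$ be non-parabolic and let $O_1$ be a neighborhood of $s$. There is a disk $O_2$ centered at $s$ such that $\Sigma\cap O_2$ lies in one path component of $\Sigma\cap O_1$.
\end{lemm}

\begin{proof}
Only finitely many horodisks have Euclidean diameter greater than a given positive number, and none has $s$ in its closure. So if $O_2$ is small, every horodisk meeting it has its closure in $O_1$. Join two points of $\Sigma\cap O_2$ by a segment, and replace each part inside a horodisk by an arc of the horocycle.
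\end{proof}

\section{Scaling and Proof of Theorem \ref{iso}}\label{scaling}

We keep the hypotheses of Theorem \ref{iso} and fix $x_0\in\Omega$. The argument of the first lemma is a familiar one; compare \cite[Proposition 5.1]{PW} for $T_g$.

\begin{lemm}\label{orbit}
\begin{enumerate}
\item[(a)] If $u$ is bounded and holomorphic on $\Omega$, then $\sup_{\Gamma x_0}|u|=\sup_\Omega|u|$. In particular, $u$ is constant if it is constant on $\Gamma x_0$.
\item[(b)] There are $\gamma_k\in\Gamma$ converging to the constant map $\xi$.
\end{enumerate}
\end{lemm}

\begin{proof}
The function $\sup_\gamma|u\circ\gamma|$ is bounded, continuous, plurisubharmonic and invariant. It is constant because $X$ is quasiprojective. This proves (a).

Let $U$ be any neighborhood of $\xi$ and take $p$ as in (\ref{shilov}). By (a) there are $\gamma_j$ with $|p(\gamma_jx_0)|\to\max_{\overline\Omega}|p|$. By the maximum principle, $|p\circ\gamma_j|$ converges to this constant. So $\gamma_j$ maps any given compact set into $U$ for large $j$, and (b) follows by shrinking $U$.
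\end{proof}

\begin{prop}\label{scale}
Let $\gamma_k\in\Gamma$ converge to a constant in $U$, and suppose that $f\gamma_k$ converges to a constant $\eta\in U'$. Then there are $\gamma_k'\in\Gamma'$ such that a subsequence of $(\gamma_k')^{-1}f\gamma_k$ converges to a biholomorphism $\Omega\to\Omega'$.
\end{prop}

\begin{proof}
Put $F_k=f\gamma_k$, $y_k=F_k(x_0)$ and $G_k=\gamma_k^{-1}f^{-1}:U'\cap\Omega'\to\Omega$. On a given compact subset of $\Omega$ the maps $F_k$ are defined for large $k$, and their images lie within a bounded distance of $y_k$.

\s
{\bf Claim 1.} For each $R$ there is a compact set $L\subset\Omega$ such that $N'(y_k,R)\subset F_k(L)$ for large $k$.
\s

Choose $\rho$ so that $U'$ contains the Euclidean ball of radius $2\rho$ about $\eta$. As $\Omega'$ is bounded, Schwarz's Lemma gives $c>0$ with the following property: a holomorphic map of a unit polydisk into $\Omega'$, whose center goes to a point within $\rho$ of $\eta$, sends the polydisk of radius $c$ into $U'$. Therefore, at points within $\rho$ of $\eta$, the map $G_k$ expands the Kobayashi metric of $\Omega'$ by at most $c^{-1}$ and its volume by at most $c^{-2n}$.

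Let $L$ be the closure of $N(x_0,R/c)$. For large $k$, the set $F_k(L)$ lies within $\rho/2$ of $\eta$. Consider a path of length less than $R$ starting at $y_k$. As long as it stays within $\rho$ of $\eta$, its image under $G_k$ lies in $L$, so the path itself lies in $F_k(L)$. Hence it never reaches distance $\rho$ from $\eta$. This proves the claim.

\s
Fix a small closed Euclidean ball $Q$ centered at $x_0$, whose double $2Q$ lies in $\Omega$.

\s
{\bf Claim 2.} The images of the sets $F_k(Q)$ in $X'=\Omega'/\Gamma'$ do not tend to infinity.
\s

Suppose that they do. Then their volumes tend to zero, because $X'$ has finite volume. The volume of $F_k(Q)$ is bounded below, by the estimate above. So the number of $\delta\in\Gamma'$ for which $\delta F_k(Q)$ meets $F_k(Q)$ tends to infinity.

If $\delta_k\in\Gamma'$ moves $y_k$ a bounded distance, Claim 1 shows that $G_k\delta_k^{\pm1}F_k$ map compact sets into compact sets independent of $k$. Subsequences therefore converge to two mutually inverse automorphisms of $\Omega$. Only finitely many automorphisms move $x_0$ by less than a given amount. Hence, along a subsequence, two sequences of distinct elements $\delta$ have the same limit. Taking their quotient we get $\delta_k\ne1$ such that $a_k=G_k\delta_kF_k$ tends to the identity.

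Write $\|a\|=\sup_Q|a-\mathrm{id}|$. Choose $\varepsilon$ much smaller than the radius of $Q$, and such that $\|a\|>\varepsilon$ for every automorphism $a\neq\mathrm{id}$. Let $k$ be large and suppose that $\|a_k^m\|\le\varepsilon$ for all $m\geq 0$. Then $\delta_k$ has finite order, by proper discontinuity. The average $A$ of the iterates $a_k^m$ over a period is injective on $\frac12Q$, by Cauchy's estimates, and satisfies $Aa_k=A$. So $a_k$ is the identity near $x_0$, which contradicts $\delta_k\ne1$.

Thus there is a first $m_k$ with $\|a_k^{m_k}\|>\varepsilon$. Since $a_k\to\mathrm{id}$ on $2Q$, we have $\|a_k^{m_k}\|\to\varepsilon$. The elements $\delta_k^{m_k}$ move $y_k$ a bounded distance, so in the limit we obtain an automorphism $a$ with $\|a\|=\varepsilon$. This contradiction proves the claim.

\s
By Claim 2, along a subsequence there are $\gamma_k'\in\Gamma'$ such that $(\gamma_k')^{-1}y_k$ stays within a bounded distance of a fixed point. Claim 1 now shows that the balls of $\Omega'$ are relatively compact. It also shows that $(\gamma_k')^{-1}F_k$ and $G_k\gamma_k'$ both map compact sets into compact sets independent of $k$. By Montel's Theorem they subconverge to mutually inverse holomorphic maps.
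\end{proof}

Theorem \ref{iso} follows by applying the proposition to the sequence of Lemma \ref{orbit}(b), for which $f\gamma_k\to\xi'$.

\s
The set $\Iso$ of biholomorphisms $\Omega\to\Omega'$ is thus non-empty and countable. We record how it approximates $f$.

\begin{lemm}\label{close}
\begin{enumerate}
\item[(a)] For $\gamma_k$ as in Proposition \ref{scale} and $R>0$, there are $g_k\in\Iso$ such that the supremum of $d'(f,g_k)$ on $N(\gamma_kx_0,R)$ tends to zero.
\item[(b)] Given $R,\varepsilon>0$, there are a compact set $L\subset\Omega$ and a neighborhood $U_0\subset U$ of $\xi$ with this property: if $\gamma\in\Gamma$ and $\gamma(L)\subset U_0$, then $d'(f,g)<\varepsilon$ on $N(\gamma x_0,R)$ for some $g\in\Iso$.
\item[(c)] There is $\varepsilon_0>0$ such that, for every $\gamma\in\Gamma$, two elements of $\Iso$ within $2\varepsilon_0$ of each other on $N(\gamma x_0,1)$ are equal.
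\end{enumerate}
\end{lemm}

\begin{proof}
If $(\gamma_k')^{-1}f\gamma_k\to h$, take $g_k=\gamma_k'h\gamma_k^{-1}$. Every subsequence has a further subsequence of this kind, which gives (a). If (b) failed, we would find $\gamma_k\to\xi$ violating (a). For (c), apply the discreteness of $\Aut(\Omega)$ to $\gamma^{-1}g_1^{-1}g_2\gamma$.
\end{proof}

\section{Proof of Theorem \ref{ext}}\label{sext}

Suppose that $f$ is not global. Then each of the countably many analytic sets
$$A_g=\{x\in U\cap\Omega:f(x)=g(x)\},\qquad g\in\Iso,$$
is nowhere dense.

\s
(1) {\bf Choice of a curve.} By the hypothesis on $X$, a general one-dimensional linear section of its compactification is a smooth compact curve $Y\subset X$. The homomorphism $\pi_1(Y)\to\pi_1(X)$ is onto, by the Lefschetz Theorem for quasiprojective manifolds \cite{GM}.

We can arrange that no open piece of $Y$ lifts into any $A_g$. Indeed, the image in $X$ of $\bigcup A_g$ is a countable union of nowhere dense compact sets. Take a countable basis of product charts for the total space of the family of sections. As the family dominates $X$, for each chart and each of these compact sets, the parameters whose piece of curve lies in the set form a closed nowhere dense subset. Baire's Theorem gives the assertion.

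Write $Y=\Delta/\Lambda$. We obtain a holomorphic map $\varphi:\Delta\to\Omega$, equivariant under an epimorphism $\theta:\Lambda\to\Gamma$, and we take $x_0=\varphi(0)$. Note that $\varphi(\Delta)\supset\Gamma x_0$.

\s
(2) {\bf Radii that end near $\xi$.} Let $U_1\subset U$ be an open neighborhood of $\xi$ such that $f(U_1\cap\Omega)$ is relatively compact in $U'$. Let $E$ be the set of $\zeta\in\mathbb S^1$ at which $\varphi$ has a non-tangential limit $\varphi(\zeta)\in U_1$. Then $E$ has positive measure. Otherwise, for $p$ as in (\ref{shilov}) relative to $U_1$, we would have $\sup|p\circ\varphi|<\sup_\Omega|p|$, contrary to Lemma \ref{orbit}(a).

By Fatou's Theorem on $O=\varphi^{-1}(U)$, after removing a null set from $E$, the map $f\varphi$ has a non-tangential limit $\eta(\zeta)\in U'$ at every $\zeta\in E$.

Fix $\zeta\in E$. As $Y$ is compact, there are $\lambda_k\in\Lambda$ such that $\lambda_k(0)$ is within a bounded distance of the point at distance $k$ from $0$ on the radius ending at $\zeta$. Put $\gamma_k=\theta(\lambda_k)$. For each $z\in\Delta$, the points $\lambda_k(z)$ tend to $\zeta$ non-tangentially. So every limit of $\gamma_k$ equals $\varphi(\zeta)$ on $\varphi(\Delta)$, and is constant by Lemma \ref{orbit}(a). Thus $\gamma_k\to\varphi(\zeta)$. The same argument now gives $f\gamma_k\to\eta(\zeta)$.

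\s
(3) {\bf The approximations stabilize.} The distances $d(\gamma_kx_0,\gamma_{k+1}x_0)$ are bounded by some $R_0$. Take $g_k$ as in Lemma \ref{close}(a), with $R=R_0+1$. For large $k$, both $g_k$ and $g_{k+1}$ are within $\varepsilon_0$ of $f$ on $N(\gamma_kx_0,1)$. By Lemma \ref{close}(c), the sequence $g_k$ is eventually equal to a single $g\in\Iso$, which depends on $\zeta$. In particular
$$f\varphi(\lambda_k(0))-g\varphi(\lambda_k(0))\longrightarrow0.$$

Since $\Iso$ is countable, there is one $g$ for which $f\varphi-g\varphi$ has non-tangential limit zero on a subset of $E$ of positive measure. By Privalov's Theorem, $\varphi$ maps a component of $O$ into $A_g$. This contradicts the choice of $Y$, and the proof is complete.

\section{Proof of Theorems \ref{bg} and \ref{lateral}}\label{sbg}

A radius in a non-compact curve makes long excursions into the cusps, so step (3) above is not available. We replace it with Lemma \ref{connected}. We shall use the following observation several times.

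\begin{lemm}\label{fiber}
Fix $t,t_1\in\Delta$. Let $x_j\in P(\{t\}\times\Sigma)$ leave every compact subset of $\B$, and let $a_j,b_j$ be points of the fiber over $t_1$ at bounded distance from $x_j$. Then $|a_j-b_j|\to0$.
\end{lemm}

\begin{proof}
Elements of $K$ carry the points $x_j$ into a compact set. By completeness they also carry $a_j$ and $b_j$ into a compact subset of the fiber. So the hyperbolic distance between $a_j$ and $b_j$ in $D_{t_1}$ is bounded. Both points tend to $\partial D_{t_1}$, and Koebe's Theorem gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{bg}}

Choose disks $B\Subset B_0\subset\Delta$ such that $\Phi$ is injective on $B_0$, and a point $x_0=P(t_0,z_0)\in P(B\times\Sigma)$. Let $\varepsilon\le\varepsilon_0$ be so small that the closed $\varepsilon$-neighborhood of $B$, for the Kobayashi distance of $\Delta$, lies in $B_0$. Choose a compact set $\Sigma_0\subset\Sigma$ with $K\Sigma_0=\Sigma$, and $R$ with $P(\overline B\times\Sigma_0)\subset N(x_0,R)$. Let $L$ and $U_0$ be given by Lemma \ref{close}(b) for the radius $2R+2$ and for $\varepsilon$. We may assume that $L=P(L_1\times L_2)$, with $L_1$ and $L_2$ compact and $\overline B\subset L_1$.

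\s
(1) {\bf A boundary disk inside $U_0$.} Let $\gamma_k\to\xi$ be as in Lemma \ref{orbit}(b). The derivative of $\gamma_k$ at $x_0$ tends to zero. By Koebe's Theorem, so does the distance from $\gamma_k(x_0)$ to the boundary of its fiber. Hence there are non-parabolic points $s_k\in\mathbb S^1$ such that $\gamma_k(x_0)-\gamma_kP(t_0,s_k)\to0$.

By (ii), the map $\gamma_k(t,z)-\gamma_kP(t,s_k)$ is holomorphic on $\B$. Its first coordinate is zero and its second has no zeros. These maps are uniformly bounded, so they converge to zero by Hurwitz's Theorem. Taking $\gamma=\gamma_k$ and $s=s_k$ for a large $k$, we get $\gamma P(L_1\times\{s\})\subset U_0$. By continuity there is a disk $O$ centered at $s$ with
$$\gamma P(L_1\times(O\cap\Delta))\subset U_0.$$

\s
(2) {\bf A single approximation.} If $O_1\subset O$ is a small neighborhood of $s$, then every $\kappa\in K$ for which $\kappa\Sigma_0$ meets $O_1$ satisfies $\kappa L_2\subset O$, and so $\gamma\kappa(L)\subset U_0$. Thus for each $x\in P(B\times(\Sigma\cap O_1))$ there is $g_x\in\Iso$ with $d'(f,g_x)<\varepsilon$ on $N(\gamma x,R+2)$. By Lemma \ref{close}(c), $g_x$ is locally constant. By Lemma \ref{connected}, it has a single value $g$ on $P(B\times(\Sigma\cap O_2))$, for a smaller disk $O_2$. The map
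$$h=\gamma^{-1}g^{-1}f\gamma:P(B\times(O_2\cap\Delta))\longrightarrow\B$$
is holomorphic and satisfies
\begin{equation}\label{near}
d(h(x),x)<\varepsilon\quad\text{for } x\in P(B\times(\Sigma\cap O_2)).
\end{equation}
It remains to prove that $h$ is the identity.

\s
(3) {\bf $h$ preserves each fiber.} Write $h=(\tau,\omega)$ and fix $t\in B$. Radii, non-tangential limits and null sets on $\partial D_t$ will refer to a Riemann map of $D_t$. The functions $\tau(t,\cdot)$ and $\omega(t,\cdot)$ are bounded and holomorphic on one side of the arc $I=w^{\mu_t}(O_2\cap\mathbb S^1)$.

Let $\zeta\in I$ be a non-parabolic point at which $\tau(t,\cdot)$ has a non-tangential limit $t_1$. The radius to $\zeta$ meets $w^{\mu_t}(\Sigma)$ arbitrarily close to $\zeta$. Therefore $t_1\in B_0$, by (\ref{near}), and there are $\kappa_j\in K$ that carry each point of $D_t$ non-tangentially to $\zeta$. A subsequence of $\kappa_j^{-1}h\kappa_j$ converges on this fiber to a holomorphic map $e:D_t\to D_{t_1}$. It moves the points of $P(\{t\}\times\Sigma)$ by at most $\varepsilon$ in $\B$.

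For such a point $x$ and any $\kappa\in K$, both $e(\kappa x)$ and $\kappa e(x)$ lie within $\varepsilon$ of $\kappa x$. By Lemma \ref{fiber}, the bounded holomorphic function $e\kappa-\kappa e$ has radial limit zero almost everywhere. So it vanishes.

Thus $e$ induces a holomorphic map $D_t/K\to D_{t_1}/K$ homotopic to the homeomorphism given by the markings. This map has degree one. That is clear for compact fibers; otherwise it follows because the map matches the punctures bijectively, with local degree one. Hence $\Phi(t)=\Phi(t_1)$, and so $t_1=t$. This holds for almost every $\zeta\in I$, and therefore $\tau(t,\cdot)\equiv t$.

Finally, (\ref{near}) and Lemma \ref{fiber} show that $\omega(t,z)-z$ has radial limit zero almost everywhere on $I$. So $h$ is the identity, and $f=g$ on an open set. This proves Theorem \ref{bg}.

\subsection{Proof of Theorem \ref{lateral}}

For a tube $T$, let $A(T)$ be the group of its automorphisms that preserve every fiber.

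\s
{\bf Claim 1.} $A(T)$ is discrete and contains $K$ with finite index.
\s

An element acting trivially on one fiber has a fixed point with unipotent derivative, so it is the identity by Cartan's theorems. Also, $\Aut(T)$ acts properly. Thus restriction to any fiber embeds $A(T)$ as a closed subgroup of $\mathrm{PSL}(2,\mathbb R)$ containing a lattice. The Lie algebra of such a subgroup is an ideal, so the subgroup is either a lattice or the whole group. In the second case the actions of $K$ on different fibers would differ by automorphisms of $\mathrm{PSL}(2,\mathbb R)$, and $\Phi$ would be constant. This proves the claim.

\s
Write $\xi=P(t_0,s_0)$, $\xi'=P'(t_0',s_0')$ and $f=(\tau,\omega)$. Choose disks $B'\Subset\Delta$ and $O'$, centered at $t_0'$ and $s_0'$, such that $P'(\overline{B'}\times(\overline{O'}\cap\overline\Delta))\subset U'$. Then choose disks $B$ and $O$, centered at $t_0$ and $s_0$, such that $f$ maps $M=P(B\times(O\cap\Delta))$ into $P'(\frac12B'\times(O'\cap\Delta))$. Let $T$ and $T'$ be the tubes over $B$ and $B'$.

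Call a sequence $\kappa_j\in K$ {\it admissible} if $\kappa_j(0)$ tends to a point of $O\cap\mathbb S^1$. For such a sequence, $F_j=f\kappa_j$ is eventually defined on each compact subset of $T$.

Let $x\in T$. As $f$ is a homeomorphism onto $U'\cap\B'$, every limit of $F_j(x)$ is a lateral point $P'(t_1,s_1)$ with $s_1\in\overline{O'}$. The second coordinate of $(t,z)-P'(t,s_1)$ is bounded and has no zeros on $T'$. By Schwarz's Lemma it tends to zero, along the corresponding subsequence, uniformly on balls of $T'$ of fixed radius about $F_j(x)$. So these balls eventually lie in $U'$. The maps $G_j=\kappa_j^{-1}f^{-1}$ are therefore defined on them, with values in $\B$. They are uniformly Lipschitz there for the Kobayashi distances, since they are also defined on larger balls.

\s
{\bf Claim 2.} Suppose that $\kappa_j$ is admissible and that $\tau\kappa_j$ converges on $T$ to a function $u(t)$ of $t$ alone. Then $u$ is locally injective. If it is injective on a disk $B_1\subset B$, there are $\kappa_j'\in K'$ such that a subsequence of $(\kappa_j')^{-1}F_j$ converges to a fiber preserving biholomorphism between the tubes over $B_1$ and $u(B_1)$.
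\s

Let $x$ lie over $t$. By (iii) there are holomorphic sections $\sigma_j:B'\to T'$ through $F_j(x)$. The first coordinate of a limit of $G_j\sigma_j$ is a right inverse of $u$ near $u(t)$, with value $t$ at $u(t)$. So $u'(t)\neq0$.

Let $t\in B_1$, and suppose that $F_j(x)$ tends to a puncture modulo $K'$. Then there are parabolic elements of $K'$ that move $F_j(x)$ by amounts tending to zero. Suitable powers $\delta_j$ of them move it, in $T'$, by amounts tending to any prescribed small $\varepsilon>0$. Let $a:T\to\B$ be a limit of $G_j\delta_jF_j$. It moves $x$ by $O(\varepsilon)$. It does not fix $x$, since otherwise the displacements of $\delta_j$ would tend to zero. Near $x$ it preserves $u$, so its first coordinate is $t$ there, and hence everywhere. The elements $\delta_j^{-1}$ provide an inverse, so $a\in A(T)$. As $\varepsilon$ is arbitrary, this contradicts Claim 1.

So along a subsequence there are $\kappa_j'$ for which $(\kappa_j')^{-1}F_j\to h:T\to T'$ and $G_j\kappa_j'\to h^*:T'\to\B$. We have $h^*h=\mathrm{id}$, and $hh^*=\mathrm{id}$ wherever $h^*$ takes values in $T$. The first coordinate of $h$ is $u$. Hence the first coordinate of $h^*$ equals $(u|_{B_1})^{-1}$ on an open part of the tube over $u(B_1)$, and so on all of it. This proves the claim.

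\s
{\bf Claim 3.} On $M$, the function $\tau$ depends only on $t$.
\s

Fix $t\in B$. Let $t_1$ be the non-tangential limit of $\tau(t,\cdot)$ at a non-parabolic point of the arc $w^{\mu_t}(O\cap\mathbb S^1)$. As in the previous proof, there is an admissible sequence for which $\tau\kappa_j$ converges on $T$ to a function equal to $t_1$ on $D_t$. The closure of the $K$-orbit of this function is compact. It consists of limits along admissible sequences, all equal to $t_1$ on $D_t$. Let $\mathcal F$ be a minimal closed invariant subset of it.

On any fiber, $\max_{u\in\mathcal F}|u|$ descends to a bounded subharmonic function on a Riemann surface of finite type, so it is constant. By the maximum principle some $u\in\mathcal F$ is constant on that fiber, and by minimality all of them are. So each $u\in\mathcal F$ depends only on the base variable.

By Claims 1 and 2, the surfaces $D_t/K$ and $D'_{t_1}/K'$ have a common finite unramified cover. As the second family is not isotrivial, this leaves countably many possibilities for $t_1$. One of them occurs on a set of positive measure, and Privalov's Theorem proves the claim.

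\s
By Claim 2 we may shrink $B$ so that $\tau$ is injective on it. That claim then applies, with $u=\tau$, to every admissible sequence. By Claim 1, the biholomorphisms over $\tau$ between the tubes over $B$ and $\tau(B)$ form a discrete set.

We now argue as in Lemma \ref{close}. For any fixed radius, as $z\in\Sigma$ tends to a point of $O\cap\mathbb S^1$, the map $f$ is approximated on the ball of $T$ about $P(t_0,z)$ by one of these biholomorphisms $g_z$, with error tending to zero. If the radius is large, $g_z$ is locally constant near the circle. By Lemma \ref{connected}, it has a single value $g$ near some non-parabolic point of $O\cap\mathbb S^1$. For $t$ near $t_0$, the restriction of $f-g$ to the fiber over $t$ then has radial limit zero almost everywhere on an arc. So $f=g$ on $M$. The last assertion of the theorem follows from Claim 1.

\section{Proof of Theorem \ref{arith}}\label{sarith}

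(a) By Theorem \ref{iso} we may identify $\Omega'$ with $\Omega$. The cocompact groups $\Gamma$ and $\Gamma'$ have finite index in the discrete group $\Aut(\Omega)$. So their intersection contains a normal subgroup $\Gamma_0$ of $\Aut(\Omega)$ of finite index. Put $Z=\Omega/\Gamma_0$.

Suppose that $X$ is defined over an algebraically closed field $k\subset\comp$. Then so is its finite unramified cover $Z$. The canonical bundle of $Z$ is ample, so $\Aut(Z)$ is finite and its elements are defined over $k$. Hence $X'=Z/(\Gamma'/\Gamma_0)$ is defined over $k$. The argument is symmetric in $X$ and $X'$.

(b) It is proved in \cite{GR2} that such a surface is arithmetic if and only if it has a Zariski open subset whose universal cover is biholomorphic to a Bers--Griffiths domain of arithmetic type. That condition implies ours, because Shilov points exist. Conversely, ours implies it by Theorem \ref{iso}, applied with the Bers--Griffiths domain as $\Omega$. This completes the proof.

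\begin{example}\label{example}
Let $V\to C$ be an arithmetic Kodaira fibration. Let $C'\to C$ be a finite covering with a transcendental branch value, and let $V'\to C'$ be the pull-back family. The curve $C'$ is not arithmetic. Otherwise the covering would be defined over $\overline{\mathbb Q}$, by the finiteness theorem of de Franchis, and its branch values would be algebraic.

Lift the covering to $b:\Delta\to\Delta$, with $b(0)=0$. Then $\B'=\{(t,z):z\in D_{b(t)}\}$. Wherever $b'(t)\neq0$, the map $(t,z)\mapsto(b(t),z)$ is an isomorphism between lateral germs of $\B'$ and $\B$. Thus a non-arithmetic family can share a lateral germ with an arithmetic one. By \cite{GR2} the two domains are not biholomorphic, so Theorems \ref{iso}, \ref{ext} and \ref{bg} fail at arbitrary boundary points.
\end{example}

\end{document}
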